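\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fr}{fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Rank of Random Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
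Costello and Vu proved that the rank of $G(n,p)$ is almost surely its number of non-isolated vertices when $c\ln n/n\le p\le 1/2$ and $c>1/2$. We prove this identity for an arbitrary doubly stochastic profile of edge probabilities that has no large entry, has no small cut, and is not close to bipartite. Neither density nor expansion is needed. We also show that average degree $\ln n$ is the sharp threshold for non-singularity on every regular host graph of degree $\omega(\ln n)$ without small cuts. For every vertex-transitive host of degree $D$ and $C\ln n/D\le p\le1/2$, the probability of corank at least $k$ is $\exp(-\Theta(kpD))$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on $V=\{1,\dots,n\}$, write $Q_G$ for its adjacency matrix and $i(G)$ for its number of isolated vertices. Each isolated vertex gives a zero row, whence

\begin{fact}\label{fact}
$\rank Q_G\le n-i(G)$.
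\end{fact}

Costello and Vu \cite{CV} showed that equality holds almost surely in $G(n,p)$ for $c\ln n/n\le p\le1/2$, where $c>1/2$. Thus linear dependence in a random graph has only local causes. They suggested that non-singularity should persist when the edges are independent but have different probabilities.

This becomes a different problem when most of the probabilities are zero, as for band matrices or for percolation on a sparse graph. The classical proofs add one vertex at a time, and they need each new row to meet the support of any large kernel vector. In a long thin band most rows miss such a support entirely. We show that the theorem is nevertheless insensitive to the geometry.

\begin{definition}
A {\bf profile} is a symmetric $n\times n$ matrix $w$ with non-negative entries, zero diagonal and row sums one. Put $w(S,T)=\sum_{i\in S,j\in T}w_{ij}$. The profile has {\bf width} $\kappa$ if
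\[
w_{ij}\le 1/\kappa\quad\text{and}\quad w(S,S^c)\ge\tfrac14\min(|S|,|S^c|,\kappa)\qquad\text{for all }i,j,S.
\]
Its {\bf frustration} $\fr(w)$ is the minimum of $w(S,S)+w(S^c,S^c)$ over $S\subseteq V$. The random graph $G(w,d)$ contains each edge $ij$ independently with probability $dw_{ij}$.
\end{definition}

A $D$-regular host graph $H$ has the profile $w=Q_H/D$. Then $G(w,pD)$ is the random subgraph $H_p$ that keeps each edge with probability $p$. For $\kappa\le D/2$, the host has width $\kappa$ as soon as every cut with at least $D/2$ vertices on each side contains $\kappa D/4$ edges. This requirement does not grow with the sizes of the two sides, so it is far weaker than expansion.

Our main result says that Fact \ref{fact} is tight in this generality.

\begin{theorem}\label{thm:main}
Let $w$ have width $\kappa$ and frustration at least $\kappa$. Suppose that $0<d\le\kappa/2$ and
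\[
\kappa\ge(1+ne^{-d})^2\ln^{120}n .
\]
Then, with probability $1-O(\ln^{-5}n)$, the graph $G=G(w,d)$ satisfies
\[
\rank Q_G=n-i(G).
\]
\end{theorem}

\begin{remark}
For the complete graph one can take $\kappa=n/3$, and the last hypothesis reads $d\ge\frac12\ln n+O(\ln\ln n)$. The conclusion fails there for $d=c\ln n$ with $c<1/2$ \cite{CV}, so the exponent $2$ cannot be lowered. We have not tried to reduce the exponent $120$.

Some frustration is necessary: a bipartite host violates the identity whenever its two equal sides receive different numbers of isolated vertices. Some connectivity is necessary too. The construction in \cite[Section 4]{GKK} gives connected regular bipartite graphs $H$ of degree $n^{1/2-o(1)}$ such that $H_{1/2}$ almost surely has no perfect matching. Such a subgraph is singular, although it almost surely has no isolated vertex.
\end{remark}

If $d=\ln n+s$ and $d^2/\kappa\to0$, the factorial moments of $i(G)$ converge to those of a Poisson variable of mean $e^{-s}$. So we obtain the critical window.

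\begin{corollary}
Fix a real $s$. If $w$ has width $\ln^{121}n$ and frustration at least $\ln^{121}n$, then $G(w,\ln n+s)$ is non-singular with probability tending to $\exp(-e^{-s})$.
\end{corollary}

Above the window, logarithmic width suffices, frustration plays no role, and the failure probability is exponentially small in the degree.

\begin{theorem}\label{thm:exp}
For each $\ep>0$ there are $C,c>0$ with the following property. Let $d\ge(1+\ep)\ln n$ and let $w$ have width $Cd$. Let $G$ have independent edges, with probabilities satisfying $p_{ij}(1-p_{ij})\ge dw_{ij}$. Then for every symmetric integer matrix $M$ and every $k\ge1$,
\[
\P\big(\rank(M+Q_G)\le n-k\big)\le e^{-cdk}.
\]
\end{theorem}

Below degree $\ln n$, the second moment method produces isolated vertices. This gives a sharp threshold.

\begin{corollary}\label{cor:sharp}
Fix $\ep>0$, and let $H$ be $D$-regular with width $\kappa$, where $\kappa/\ln n\to\infty$. Then $H_p$ is almost surely singular for $p\le(1-\ep)\ln n/D$, and almost surely non-singular for $(1+\ep)\ln n/D\le p\le1/2$.
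\end{corollary}

For transitive hosts no condition on cuts is needed.

\begin{theorem}\label{thm:trans}
There are absolute constants $C,c>0$ such that, for every vertex-transitive graph $H$ of degree $D$ on $n\ge2$ vertices, all $C\ln n/D\le p\le1/2$ and all $1\le k\le n$,
\[
e^{-2kpD}\le\P\big(\rank Q_{H_p}\le n-k\big)\le e^{-ckpD}.
\]
\end{theorem}

Here are some hosts to which these results apply. A $D$-regular graph whose second eigenvalue is at most $D-\gamma$ has width $\min(\gamma,D/2)$. A connected graph that is both vertex- and edge-transitive has width $D/25$. So does the band graph, in which each vertex of a cycle is joined to its $D$ nearest neighbours, and for large $D$ its frustration is also at least $D/25$ (see Section \ref{sec:trans}).

Much is known when every pair is a potential edge. For $G(n,p)$, the critical window is treated in \cite{AE,BR} and the sparse regime in \cite{GKSS}. After \cite{CTV} proved that symmetric sign matrices are almost surely non-singular, Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} obtained an exponential bound, and \cite{OAI} finds the exact rate. Liang, Yu and Yu \cite{LYY} bound the probability of corank $k$ by $2e^{-cnk}$ when all edge probabilities are bounded away from $0$ and $1$; this is the closest predecessor of Theorem \ref{thm:exp}. Jung, Lee and Yu \cite{JLY} find the sharp threshold for cokernel universality at a fixed prime.

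For matrices with prescribed zeros, \cite{Cook,RZ} treat dense patterns, \cite{Tik} treats entries with bounded densities, and Han \cite{Han} treats discrete band matrices of polynomial bandwidth. We know of no earlier work that locates the threshold, or determines the rank near it, on sparse hosts of arbitrary geometry.

Our proof counts kernel vectors modulo a prime, as in \cite{Huang,Mes,Wood}. The count is the partition function of a spin system on the host. We estimate it by the entropy method of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT}, adapted to non-bipartite graphs and made accurate to within a bounded factor. This reduces everything to one small matrix with independent entries, which we handle with the ideas of \cite{Hal,KKS,HKSS}. Other reductions from symmetric matrices to independent blocks appear in \cite{CJMS,LYY}. Section \ref{sec:outline} states the main lemmas and Section \ref{sec:main} deduces the theorems. Sections \ref{sec:structure}--\ref{sec:local} prove the lemmas, and the last section lists open problems.

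{\bf Notation.} ``Almost surely'' means with probability tending to one as $n\to\infty$. Entropy $\Ent$ is taken to base $e$. Implied constants are absolute. Sums over $i,j$ run over ordered pairs.

\section{Outline of the proof and the main lemmas}\label{sec:outline}

Let $\lambda_0$ be a sufficiently small absolute constant and $d_0$ a sufficiently large one. The lemmas involving $q$ assume that $d\ge d_0$ and that $q$ is a prime with $d^4\le q\le e^{\lambda_0d}$. Put
\[
\lambda=\frac{\ln q}{d},\qquad m=2\Big\lceil\frac{6d}{\lambda^2}\Big\rceil,\qquad\beta=\frac dm,\qquad\eta=q^{21}e^{-d}.
\]
Then $\beta\le\lambda^2/12$ and $6m\le q$. These lemmas also assume that $w$ has width $\kappa\ge4m$. Note that $n>\kappa$.

Let $\F=\F_q$, $e_q(x)=\exp(2\pi\sqrt{-1}\,x/q)$ and $\psi(x)=1-\cos(2\pi x/q)$. Give $\F^2$ the form $\langle(x,y),(x',y')\rangle=xy'+x'y$. The plane has $q+3$ subspaces: $0$, $\F^2$, the two axes, and the {\bf oblique} lines $\ell_s=\{(x,sx):x\in\F\}$ with $s\ne0$. The axes are the only subspaces with $U=U^\perp$, and $\ell_s^\perp=\ell_{-s}$.

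A {\bf configuration} is a pair $a=(v,\xi)$ of vectors in $\F^n$, viewed as a family of spins $a_i=(v_i,\xi_i)\in\F^2$. For a symmetric matrix $A$ over $\F$,
\begin{equation}\label{eq:fourier}
|\ker A|=q^{-n}\sum_ae_q(\xi^TAv).
\end{equation}
The coefficient of $A_{ij}$ in $\xi^TAv$, for $i<j$, is $\langle a_i,a_j\rangle$. Also $|1-p+pe_q(x)|\le e^{-p(1-p)\psi(x)}$. So if $A=M+Q_G$ and $p_{ij}(1-p_{ij})\ge dw_{ij}$, then
\begin{equation}\label{eq:energy}
|\E\,e_q(\xi^TAv)|\le e^{-\CE(a)},\qquad\text{where}\quad\CE(a)=d\sum_{i<j}w_{ij}\psi(\langle a_i,a_j\rangle).
\end{equation}
For a set $\mathcal A$ of configurations write $Z(\mathcal A)=q^{-n}\sum_{a\in\mathcal A}e^{-\CE(a)}$.

An edge costs no energy if one spin lies in a subspace $U$ and the other in $U^\perp$. We will show that typical configurations have this form, with the same $U$ throughout the graph.

\begin{definition}
The {\bf type} $U_i=U_i(a)$ of a vertex $i$ is the span of all $u\in\F^2$ with $\sum_jw_{ij}\one[\langle u,a_j\rangle\ne0]\le\lambda$. Put
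\[
N(a)=\sum_{i,j}w_{ij}\one[U_j\ne U_i^\perp],\qquad\delta_j(a)=\sum_iw_{ij}\one[a_j\notin U_i^\perp],
\]
and $\Delta(a)=\max(\sum_j\delta_j,\ m\max_j\delta_j)$. The {\bf penalty} of $a$ is
\[
\Pi(a)=\frac{\lambda}{200}N(a)+\frac{4\ln q}{m}\Delta(a).
\]
\end{definition}

The following lemma is the heart of the paper.

\begin{lemma}\label{lem:entropy}
Every random configuration $a$ satisfies
\[
\Ent(a)-n\ln q-\E\,\CE(a)\le\frac1n\sum_i\Ent(U_i)-\E\,\Pi(a)+O(nd\eta).
\]
\end{lemma}

If $a$ is drawn from $\mathcal A$ with probability proportional to $e^{-\CE(a)}$, the left side equals $\ln Z(\mathcal A)$. The next lemma describes the configurations with small $N$. Fix a partition $V=V_+\cup V_-$ that attains $\fr(w)$. By minimality, each vertex sends weight at least $1/2$ to the opposite part.

\begin{lemma}\label{lem:structure}
If $N=N(a)\le\kappa/400$, there is a subspace $U$ such that, with at most $40N$ exceptions, $U_i=U$ for $i\in V_+$ and $U_i=U^\perp$ for $i\in V_-$. If $\fr(w)>9N$, then $U$ is an axis.
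\end{lemma}

Two further lemmas deal with short dependencies and with transitive hosts.

\begin{lemma}\label{lem:sparse}
Let $d\ge1$, $w_{ij}\le1/\kappa$ and $1\le|S|=s\le\kappa/d^2$. In $G(w,d)$, the probability that $S$ contains no isolated vertex, and that no vertex outside $S$ has exactly one neighbour in $S$, is at most $(e^{5-d}d\sqrt{s/\kappa})^s$.
\end{lemma}

\begin{lemma}\label{lem:trans}
The vertices of a vertex-transitive graph of degree $D\ge2$ can be partitioned into sets, each inducing a regular graph of degree at least $0.9D$ and width $D/25$.
\end{lemma}

Finally we state the local estimate behind Lemma \ref{lem:entropy}. It concerns one spin $u$ and a sample $z$ of $m$ neighbouring spins. Let $h=10^8$ and $s_0=h^3/\beta$. For $x\in\F^m$ put $\Psi(x)=\sum_k\psi(x_k)$. For $z\in(\F^2)^m$ and $u\in\F^2$ put $z^u=(\langle u,z_k\rangle)_{k\le m}$.

\begin{definition}
A vector $x\in\F^m$ is {\bf exceptional} if $|\supp x|>s_0$ and $\beta\Psi(x)\le10\ln q$. A sample $z$ is {\bf regular} if no $z^u$ is exceptional. For regular $z$ let
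\[
U(z)=\{u:|\supp z^u|\le s_0\},\qquad s(z)=\#\{k:z_k\notin U(z)^\perp\}.
\]
For irregular $z$ let $s(z)=0$. The pair $(u,z)$ is {\bf bad} if $z$ is irregular or $u\notin U(z)$.
\end{definition}

If $z$ is regular and $u\notin U(z)$, then $\beta\Psi(z^u)>10\ln q$. Since $\psi\le2$, this gives
\begin{equation}\label{eq:gap}
|\supp z^u|>5\lambda m>2s_0 .
\end{equation}
Hence $U(z)$ is a subspace. Taking a basis of it shows that $s(z)\le2s_0$. Define
\[
g(u,z)=\one[(u,z)\text{ is bad}]+\frac{16\ln q}{m}s(z),\qquad\Phi(z)=q^{-2}\sum_ue^{-\beta\Psi(z^u)+g(u,z)}.
\]

\begin{lemma}\label{lem:local}
Fix a subspace $U$. The sum of $\Phi(z)^m$ over all $z$ that are irregular or satisfy $U(z)=U$ is at most $1+\eta$.
\end{lemma}

\section{Proof of the Main Results from the Lemmas}\label{sec:main}

Reduction modulo $q$ cannot increase the rank, so we may work over $\F$.

\subsection*{Proof of Theorem \ref{thm:exp}}
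We may assume $\ep\le1$. Since $d\ge\ln n>\ln(Cd)$, a large $C$ forces $d$ to be large. Let $\lambda_1=\min(\lambda_0,\ep/100)$ and choose a prime $q\in[e^{\lambda_1d/2},e^{\lambda_1d}]$. For large $C$ the assumptions of Section \ref{sec:outline} hold with $\kappa=Cd$, and $nd\eta\le de^{-\ep d/4}$ is as small as we wish. We prove that $A=M+Q_G$ satisfies
\begin{equation}\label{eq:modq}
\P(\cork_\F A\ge k)\le q^{-k/5}\qquad\text{for every symmetric $M$ over $\F$.}
\end{equation}

Let $\CG$ be the set of configurations such that, for some $s\ne0$, the spins on $V_\pm$ lie in $\ell_{\pm s}$. Let $\omega(a)$ be the fraction of vertices whose type is oblique. We claim that
\[
\omega(a)\ln q\le\Pi(a)\qquad\text{for }a\notin\CG.
\]
This is clear if $N>200d$. Otherwise $N\le\kappa/400$, and Lemma \ref{lem:structure} supplies a subspace $U$. If $U$ is not oblique, then $\omega\ln q\le40N\ln q/n\le10\beta\lambda N\le\Pi$. If $U=\ell_s$, then some $j\in V_\pm$ has $a_j\notin\ell_{\pm s}$. Every non-exceptional $i\in V_\mp$ has $U_i^\perp=\ell_{\pm s}$, so $\delta_j\ge\frac12-40N/\kappa\ge0.4$. Thus $\Pi\ge1.6\ln q$, and the claim follows.

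Only four subspaces are not oblique, so $\frac1n\sum_i\Ent(U_i)\le\ln5+\E\,\omega(a)\ln q$. Lemma \ref{lem:entropy} now gives
\begin{equation}\label{eq:nonground}
Z(\CG^c)\le6 .
\end{equation}
Clearly $Z(\CG)\le q-1$. Hence $\E|\ker A|\le q+5$, and Markov's inequality proves \eqref{eq:modq} for $k\ge2$.

For $k=1$ we evaluate the part of \eqref{eq:fourier} that comes from $\CG$. There $\xi^TAv=s\Gamma(v)$, where
\[
\Gamma(v)=v_+^TA_{++}v_+-v_-^TA_{--}v_-
\]
and the subscripts refer to $V_\pm$. Let $\Omega$ be the event that $A_{++}$ and $A_{--}$ both vanish. Summing over $s$ shows that the contribution of $\CG$ is real and at most $q\,\P_v(\Gamma(v)=0)-1$, with $v$ uniform in $\F^n$. This is at most $q-1$ always. Outside $\Omega$ it is at most $1$, by the Schwartz--Zippel lemma.

Put $f=d\fr(w)/2$, so that $\P(\Omega)\le e^{-f}$. If $f\ge\frac14\ln q$, then $\E|\ker A|\le7+q^{3/4}$, and $A$ is singular with probability $O(q^{-1/4})$.

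If $f<\frac14\ln q$, condition on $A_{++}$ and $A_{--}$. This weakens \eqref{eq:energy} by a factor of at most $e^{2f}\le\sqrt q$. Outside $\Omega$, the conditional mean of $|\ker A|$ is therefore at most $1+6\sqrt q$. On $\Omega$ it is at most $2q$. In the latter case the corank is even, because
\[
\big||V_+|-|V_-|\big|=|w(V_+,V_+)-w(V_-,V_-)|\le2f/d<1 .
\]
In both cases $A$ is singular with conditional probability $O(q^{-1/2})$. This proves \eqref{eq:modq}. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
Let $L=\ln n$, which we may assume large, and let $\mu=1+ne^{-d}$. If $d\ge3L$, apply Theorem \ref{thm:exp} with $3L/2$ in place of $d$. Otherwise $L/2\le d\le3L$, since $\mu^2\le\kappa<n$.

Choose a prime $q\in[L^5,2L^5]$. We use \eqref{eq:energy} and Lemmas \ref{lem:entropy} and \ref{lem:structure} with $d(1-d/\kappa)\ge d-1$ in place of $d$. Then $\lambda\ge1/L$, $m\le L^3$ and $nd\eta=O(\mu L^{106})$. Put
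\[
r=\lceil\mu L^{107}\rceil,\qquad r'=rL^5,
\]
and note that $r'\le\kappa/d^2$. Call a vector {\it sparse} if its support has size at most $r'$. Let $\mathcal F$ be the set of configurations in which neither $v$ nor $\xi$ is sparse.

Every $a\in\mathcal F$ has $\Pi(a)\ge rL^2$. This is immediate if $N>\kappa/400$. Otherwise the subspace $U$ of Lemma \ref{lem:structure} is an axis. More than $r'$ spins $a_j$ lie outside it, and each of them has $\delta_j\ge0.9$, which suffices. Since $\Ent(U_i)\le\ln(q+3)$, Lemma \ref{lem:entropy} gives, for $A=Q_G$,
\begin{equation}\label{eq:far}
\E|\ker A|\le e^{r/2},\qquad Z(\mathcal F)\le e^{r/2-rL^2}.
\end{equation}

Let $K(A)$ be the number of sparse kernel vectors. The terms of \eqref{eq:fourier} with $\xi$ sparse sum to $K(A)$, and so do those with $v$ sparse. At most $q^{n/2}$ configurations have both properties. Therefore
\begin{equation}\label{eq:split}
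|\ker A|=2K(A)+F(A)+O(q^{-n/2}),\qquad F(A)=q^{-n}\sum_{a\in\mathcal F}e_q(\xi^TAv).
\end{equation}

We now discount the isolated vertices. Write $i=i(G)$, let $\Omega_I$ be the event that all vertices of $I$ are isolated, and put
\[
T=\sum_{|I|\le r}(q^{-1}-1)^{|I|}\one_{\Omega_I}.
\]
Then $|T|\le(n+1)^r$, and Taylor's formula gives $|T-q^{-i}|\le\binom i{r+1}$. Conditioning on $\Omega_I$ weakens \eqref{eq:energy} by a factor of at most $e^{2d|I|}$. So \eqref{eq:far} yields
\[
|\E\,TF(A)|\le(n+1)^re^{2dr}Z(\mathcal F)=o(1).
\]
For $|I|=r+1$ we have $\P(\Omega_I)\le e^{-d|I|+d|I|^2/\kappa}\le e^{(1-d)|I|}$. Deleting the edges at $I$ changes the rank by at most $2|I|$. Hence
\[
\E\binom i{r+1}|\ker A|\le\binom n{r+1}\big(e^{1-d}q^2\big)^{r+1}e^{r/2}=o(1).
\]
Multiply \eqref{eq:split} by $T$ and take expectations. As $K(A)\le|\ker A|$, we find
\[
\E\,q^{-i}|\ker A|\le2\,\E\,q^{-i}K(A)+o(1).
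\]

Now $q^{-i}K(A)$ is at most the number of sparse kernel vectors that vanish on all isolated vertices. The support of such a vector, if non-empty, has the properties listed in Lemma \ref{lem:sparse}. Thus
\[
\E\,q^{-i}K(A)\le1+\sum_{1\le s\le r'}\Big(\frac{e^6\,ne^{-d}\,qd}{\sqrt{s\kappa}}\Big)^s=1+o(1).
\]
We conclude that $\E\,q^{\cork_\F A-i}\le2+o(1)$. By Markov's inequality, the corank exceeds $i$ with probability $O(1/q)$. \qed

\subsection*{Proof of Theorem \ref{thm:trans}}
The lower bound comes from isolating $k$ given vertices. For the upper bound, take the partition of Lemma \ref{lem:trans} and let $d=c_1pD$, with $c_1$ a small absolute constant. For large $C$, the bound \eqref{eq:modq} with $\ep=1$ applies to every part, with one common prime $q=e^{\Theta(d)}\ge(4n)^{10}$.

Let $A=Q_{H_p}$. Expose the edges between different parts, and then expose the parts one by one. We maintain a set $I$, initially empty, with $A_{II}$ invertible over $\F$. When we reach a part $B$, the Schur complement $A_{BB}-A_{BI}A_{II}^{-1}A_{IB}$ is $A_{BB}$ plus a known symmetric matrix. Let $k_B$ be its corank. Being symmetric, it has an invertible principal submatrix of order $|B|-k_B$, and we add the corresponding indices to $I$. At the end, $\cork_\F A\le\sum_Bk_B$.

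By \eqref{eq:modq}, the conditional mean of $q^{k_B/10}$ given the past is at most $1+2q^{-1/10}\le1+1/(2n)$. So $\E\,q^{\sum_Bk_B/10}\le2$, and Markov's inequality finishes the proof. \qed

\section{Proof of Lemma \ref{lem:structure}}\label{sec:structure}

Group the vertices into classes according to the unordered pair $\{U_i,U_i^\perp\}$. Every pair of vertices from different classes is counted by $N$. The width condition therefore gives
\[
\sum_{S}\min(|S|,|S^c|,\kappa)\le4N<\kappa,
\]
where $S$ runs over the classes. If no class had more than $n/2$ vertices, the left side would be at least $\kappa$. So one class, say that of $\{U,U^\perp\}$, misses at most $4N$ vertices. If $U=U^\perp$ we are done.

Otherwise let $S=\{i:U_i=U\}$. A pair inside $S$ or inside $S^c$ is counted by $N$ unless it involves a missed vertex. So $\fr(w)\le w(S,S)+w(S^c,S^c)\le9N$.

Let $S'$ be the symmetric difference of $S$ and $V_+$. A pair separated by $S'$ lies within a part of one of the two partitions $(S,S^c)$ and $(V_+,V_-)$. Hence $2w(S',S'^c)\le18N$, and $S'$ or its complement has at most $36N$ vertices. Exchanging $U$ and $U^\perp$ in the second case completes the proof. \qed

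\section{Proof of Lemma \ref{lem:entropy}}

Besides the chain rule we use three standard facts and their conditional versions.
\begin{itemize}
\item Gibbs' inequality: $\Ent(X)+\E f(X)\le\ln\sum_xe^{f(x)}$.
\item Shearer's inequality \cite{CGFS}: if every index lies in exactly $k$ of the sets $S_1,S_2,\dots$, then $k\Ent(X)\le\sum_i\Ent(X_{S_i})$.
\item The average of $\Ent(X_S)$ over all $k$-subsets $S$ of a given index set is a concave function of $k$ \cite{TSHan}.
\end{itemize}
We also need a form of Fano's inequality. Suppose $X$ takes at most $q^2$ values and $S$ is a non-empty set of values determined by $X'$. Give weight $1/|S|$ to each value in $S$ and weight $\eta q^{-2}$ to the others. Since $\ln(q^2/\eta)\le d$, Gibbs' inequality yields
\begin{equation}\label{eq:fano}
\Ent(X\mid X')\le\E\ln|S|+d\,\P(X\notin S)+\eta .
\end{equation}

\subsection*{Step 1: sampling}
We use the dependent rounding theorem of \cite{GKPS}. It states that a matrix with entries in $[0,1]$ and integer line sums is the mean of a random $0/1$ matrix with the same line sums and the following property. For any positions in one row, the probability that all the entries are $1$, or that all are $0$, is at most the product of the individual probabilities. Chernoff bounds then hold within each row \cite{PS}.

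Apply this to $4mw$. We obtain random sets $\mathcal N_i\subseteq V\setminus\{i\}$ of size $4m$ that cover each vertex exactly $4m$ times. Give the vertices independent uniform labels in $[0,1]$. Let $W_i$ consist of the $m$ elements of $\mathcal N_i$ with the smallest labels, and put $z_i=(a_j)_{j\in W_i}$. Let $R$ be the set of vertices with label at most
\[
t=\frac12-\frac1{100d}.
\]
Finally, let $Y$ consist of a uniformly random root $o$, together with each vertex independently with probability $1/m$. Put $\tau=(U_y)_{y\in Y}$.

These choices are independent of each other and of $a$. From now on, all entropies are computed for fixed choices and then averaged over them. In particular $\Ent(U_o)=\frac1n\sum_i\Ent(U_i)$. The samples have three properties.
\begin{itemize}
\item[(a)] $\P(j\in W_i)=mw_{ij}$.
\item[(b)] $W_i\subseteq R\setminus\{i\}$ with probability at least $1-\eta$.
\item[(c)] With probability at least $1-\eta$, either $z_i$ is irregular or $U(z_i)=U_i$.
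\end{itemize}
Property (a) is immediate, and (b) is a Chernoff bound for $|R\cap\mathcal N_i|$.

For (c), fix $a$ and $u$. Apply Chernoff's bound to $\mathcal N_i$ and Hoeffding's bound to its random subset $W_i$. They show that $|\supp z_i^u|/m$ is within $\lambda/2$ of $\sum_jw_{ij}\one[\langle u,a_j\rangle\ne0]$, except with probability $4e^{-\lambda^2m/12}\le4e^{-d}$. Suppose this holds for all $u$ and that $z_i$ is regular. By \eqref{eq:gap} and $s_0\le\lambda m/2$, the vectors that define $U_i$ are exactly those of $U(z_i)$. This proves (c).

Write
\begin{gather*}
b_i=\P((a_i,z_i)\text{ is bad}),\qquad B=\sum_ib_i,\qquad J=\frac1m\sum_i\E\,s(z_i),\\
\bar N=\E N(a),\qquad h_i=\Ent(a_i\mid a_{R\setminus\{i\}}).
\end{gather*}

\subsection*{Step 2: splitting the entropy}
Shearer's inequality gives
\[
\Ent(a_R\mid\tau)\le\frac1{4m}\sum_i\Ent(a_{R\cap\mathcal N_i}\mid\tau).
\]
Given its size, $R\cap\mathcal N_i$ is a uniform subset of $\mathcal N_i$, and its mean size is $4tm\ge m$. By concavity, the $i$th summand is at most $4t\,\Ent(z_i\mid\tau)$. Also $\Ent(a\mid a_R,\tau)\le(1-t)\sum_ih_i$. Therefore
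\begin{equation}\label{eq:I}
\Ent(a)\le\Ent(\tau)+t\sum_i\Big(\frac{\Ent(z_i\mid\tau)}m+h_i\Big)+(1-2t)\sum_ih_i .
\end{equation}
We bound the two sums and then $\Ent(\tau)$.

\subsection*{Step 3: the first sum}
By (b), $h_i\le\Ent(a_i\mid z_i)+2\eta\ln q$. Gibbs' inequality, given $z_i$, shows that
\[
\Ent(a_i\mid z_i)\le2\ln q+\E\ln\Phi(z_i)+\beta\,\E\Psi(z_i^{a_i})-\E g(a_i,z_i).
\]
Let $U_i'=U(z_i)$ if $z_i$ is regular, and $U_i'=U_i$ otherwise. Gibbs' inequality and Lemma \ref{lem:local} give
\[
\Ent(z_i\mid U_i')+m\,\E\ln\Phi(z_i)\le\eta .
\]
Moreover $\Ent(z_i\mid\tau)\le\Ent(z_i\mid U_i')+\Ent(U_i'\mid U_i)+\Ent(U_i\mid\tau)$, and the middle term is $O(d\eta)$ by (c) and \eqref{eq:fano}. Finally, $\beta\sum_i\E\Psi(z_i^{a_i})=2\,\E\CE(a)$ by (a). Altogether,
\begin{multline}\label{eq:II}
\sum_i\Big(\frac{\Ent(z_i\mid\tau)}m+h_i\Big)\le2n\ln q+2\,\E\CE(a)-B-16J\ln q\\
+\frac1m\sum_i\Ent(U_i\mid\tau)+O(nd\eta).
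\end{multline}

\subsection*{Step 4: the second sum}
For any $i$ and $j$,
\[
h_i\le\Ent(a_i\mid U_i,U_j)+\Ent(U_i\mid a_{R\setminus\{i\}})+\Ent(U_j\mid a_{R\setminus\{i\}}).
\]
By (b) and (c), one can guess $U_j$ from $a_R$ with error probability at most $b_j+2\eta$. Conditioning on $i\notin R$ at most doubles this probability. So by \eqref{eq:fano} the last two terms total at most $2d(b_i+b_j)+O(d\eta)$. Taking $S=U_i\cap U_j^\perp$ in \eqref{eq:fano} bounds the first term by
\[
\E\dim(U_i\cap U_j^\perp)\ln q+d\big(b_i+\P(a_i\notin U_j^\perp)\big)+O(d\eta).
\]
Multiply by $w_{ij}$ and sum. By (a) and (c), $\sum_{i,j}w_{ij}\P(a_i\notin U_j^\perp)\le B+J+n\eta$. Furthermore,
\[
\dim(U_i\cap U_j^\perp)+\dim(U_j\cap U_i^\perp)=2+\dim(U_i\cap U_j^\perp)-\dim(U_i+U_j^\perp).
\]
This equals $2$ if $U_j=U_i^\perp$, and is at most $1$ otherwise. Hence
\begin{equation}\label{eq:III}
\sum_ih_i\le n\ln q-\tfrac12\bar N\ln q+6dB+dJ+O(nd\eta).
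\end{equation}

\subsection*{Step 5: the entropy of the types}
Expand $\Ent(\tau\mid U_o)$ by the chain rule along $V$. Each vertex is sampled with probability $1/m$, independently of the earlier ones, so
\begin{equation}\label{eq:chain}
\frac1m\sum_i\Ent(U_i\mid\tau)\le\Ent(\tau\mid U_o).
\end{equation}

The function $\varrho(i,j)=\Ent(U_i\mid U_j)+\Ent(U_j\mid U_i)$ is a pseudometric on $V$. By \eqref{eq:fano},
\[
\varrho(i,j)\le2d\,\P(U_j\ne U_i^\perp)+2\eta.
\]
For fixed $Y$, the chain rule bounds $\Ent(\tau\mid U_o)$ by the length of a minimum spanning tree of $(Y,\varrho)$. We estimate that length by the moat argument for Steiner trees \cite{GW}. Put
\[
x_{ij}=2w_{ij}\big(m^{-1}+\one[i\in Y]+\one[j\in Y]\big).
\]
If both $S$ and $S^c$ meet $Y$, then $x(S,S^c)\ge1$. Indeed, if both have at least $2m$ vertices, then $w(S,S^c)\ge m/2$. If one has fewer, then a vertex of $Y$ in it sends weight at least $1-2m/\kappa\ge1/2$ across the cut.

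For $\theta>0$, join two points of $Y$ when their distance is less than $2\theta$. Let $k(\theta)$ be the number of components. The minimum spanning tree has length $2\int_0^\infty(k(\theta)-1)\,d\theta$. The open $\theta$-neighbourhoods in $V$ of the components are disjoint, and when $k(\theta)\ge2$ each has outgoing $x$-weight at least one. A pair $(i,j)$ can leave such a neighbourhood only if $\varrho(i,Y)<\theta\le\varrho(i,Y)+\varrho(i,j)$. So the length is at most $2\sum_{i,j}x_{ij}\varrho(i,j)$. Since $\E x_{ij}\le10w_{ij}/m$, we obtain
\begin{equation}\label{eq:IV}
\Ent(\tau\mid U_o)\le40\beta\bar N+O(n\eta).
\end{equation}

\subsection*{Step 6: conclusion}
Insert \eqref{eq:II}--\eqref{eq:IV} into \eqref{eq:I}. Using $1-2t=1/(50d)$, $t\ge0.49$ and $60\beta\le\lambda/200$, we get
\[
\Ent(a)-n\ln q-\E\CE(a)\le\Ent(U_o)-\frac\lambda{200}\bar N-\frac B4-4J\ln q+O(nd\eta).
\]
Let $X$ count the vertices $i$ such that $W_i$ contains some $j$ with $a_j\notin U_i^\perp$. By (a), $\E(X\mid a)$ is at least $\sum_j\delta_j$, and at least $m\delta_j$ for each $j$. By (c), $\E X\le B+mJ+n\eta$. As $16\ln q\le m$, it follows that
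\[
\frac{4\ln q}m\,\E\Delta(a)\le\frac B4+4J\ln q+O(n\eta).
\]
This proves the lemma. \qed

\section{Proof of Lemma \ref{lem:sparse}}

Let $Y_0$ count the edges inside $S$. For $j\notin S$, let $Y_j$ count the neighbours of $j$ in $S$, and put $x_j=\E Y_j$. These variables are independent, and
\[
\E Y_0\le ds^2/\kappa,\qquad x_j\le ds/\kappa,\qquad ds-s\le\sum_jx_j\le ds.
\]
On the event in question, no $Y_j$ with $j\notin S$ equals $1$, and $2Y_0+\sum_jY_j\ge s$.

Put $t=d^{-1}\sqrt{\kappa/s}\ge1$. Then $x_j\le tx_j\le1$ and $\sum_j(tx_j)^2\le s$. We have $\E t^{2Y_0}\le e^s$ and
\[
\E\big(t^{Y_j}\one[Y_j\ne1]\big)\le e^{-x_j}+(tx_j)^2\le\exp\big(-x_j+e(tx_j)^2\big).
\]
Markov's inequality bounds the probability by $t^{-s}e^{-ds+(2+e)s}$, as required. \qed

\section{Proof of Lemma \ref{lem:trans}}\label{sec:trans}

We adapt Mader's argument with atoms \cite{Mader}. Let $\Gamma$ be vertex-transitive of degree $D'\in[0.9D,D]$, and let $\partial S$ be the number of edges leaving $S$. Call $S$ {\it thin} if $|S|,|S^c|\ge D/4$ and $\partial S\le D^2/100$. Since $\partial S\ge|S|(D'-|S|)$, a thin set has more than $0.8D$ vertices. The same inequality shows that if there is no thin set, then $\Gamma$ has width $D/25$.

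Otherwise choose a thin $S$ with the smallest boundary and, subject to that, the smallest size. Then $|S|\le|S^c|$. Every vertex of $S$ has at least $D'/2$ neighbours in $S$, since otherwise removing it would reduce the boundary. Some $x\in S$ has at most $\partial S/|S|\le D/80$ neighbours outside $S$.

We claim that the images of $S$ under automorphisms partition $\Gamma$. If not, transitivity puts $x$ in an image $S'\ne S$. Counting neighbours of $x$ gives $|S\cap S'|\ge D'/2-D/80\ge D/4$. The complement of $S\cup S'$ is at least as large as $S\cap S'$. So both $S\cap S'$ and $S\cup S'$ have boundary at least $\partial S$. By submodularity of $\partial$, both have boundary exactly $\partial S$. This contradicts the choice of $|S|$.

Thus $\Gamma$ splits into copies of the vertex-transitive graph $\Gamma[S]$, whose degree is at least $D'-D^2/(100|S|)$. Start from the given graph and repeat this step as long as possible. The sizes at least halve each time and stay above $0.8D$. So the degree drops by at most $D/40$ in total, and the process ends with the required partition. \qed

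This also justifies the examples in the introduction. A thin set yields a non-trivial invariant partition whose parts have internal degree at least $0.9D$. A connected edge-transitive graph has no such partition. In the band graph, one part would be a proper subgroup of $\mathbb Z/n$ containing $0.9D$ of the generators, hence two consecutive ones, which is impossible. The frustration bound for the band graph comes from a single clique on $D/2+1$ vertices.

\section{Some Estimates of Littlewood--Offord Type}

For $\theta>0$, let $X_\theta\in\F^m$ have independent coordinates, each the difference of two independent Poisson variables of mean $\theta/2$. For a subspace $K\subseteq\F^m$ put
\[
\rho_\theta(K)=\P(X_\theta\perp K)=\frac1{|K|}\sum_{x\in K}e^{-\theta\Psi(x)}.
\]
The largest atom of a coordinate is $\alpha_\theta=q^{-1}\sum_{x\in\F}e^{-\theta\psi(x)}$. On $\F$, the function $\psi$ has mean $1$ and second moment $3/2$, and $\psi(x)\ge8x^2/q^2$ for integers $|x|<q/2$. Hence
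\begin{equation}\label{eq:alpha}
q^{-1}\le\alpha_\theta\le\min\big(e^{-\theta+\theta^2},\ q^{-1}+\theta^{-1/2}\big).
\end{equation}

Put $\nu=\beta/h^3=1/s_0$. We compare $X_\beta$ with the sparser vector $X_\nu$. Part (a) of the next lemma is Hal\'asz's argument \cite{Hal,KKS}. Part (b) is a finite field analogue of \cite[Proposition 2.1]{HKSS}.

\begin{lemma}\label{lem:compare}
{\rm(a)} If $K$ is spanned by a vector $x$ with $|\supp x|>s_0$, then
\[
\rho_\beta(K)\le q^{-1}+\frac4h\rho_\nu(K).
\]
{\rm(b)} If $\dim K=k$, then $\rho_\beta(K)\le q^{-k/2}+2e^{-\beta k/2000}\rho_\nu(K)$.
\end{lemma}

For (b) we need a sumset bound. It iterates the entropy argument modulo $2$ of Green, Manners and Tao \cite{GMT}.

\begin{lemma}\label{lem:sumset}
If $S\subseteq\mathbb Z^k$ is non-empty and its elements are distinct modulo $2^J$, where $J\ge1$, then $|\{x+2y:x,y\in S\}|\ge|S|^{1+1/J}$.
\end{lemma}

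\begin{proof}
Let $X,Y$ be independent and uniform on $S$. Write $X_j,Y_j$ for their residues modulo $2^j$. The residue of $X+2Y$ modulo $2^j$ has entropy at least $\Ent(X_j)$. Given $X_j$ and $Y_j$, the sum $X+2Y$ determines $X_{j+1}$. So
\begin{align*}
\Ent(X+2Y)&\ge\Ent(X_j)+\Ent(X+2Y\mid X_j,Y_j)\\
&\ge\Ent(X_j)+\Ent(X_{j+1}\mid X_j)+\Ent(Y\mid Y_j)\\
&=\ln|S|+\Ent(X_{j+1}\mid X_j).
\end{align*}
Now average over $0\le j<J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $T_t=\{y\in K:\Psi(y)\le t\}$. Since $\nu\le\beta/2$,
\begin{equation}\label{eq:level}
\rho_\beta(K)\le\frac{|T_t|}{|K|}+e^{-\beta t/2}\rho_\nu(K),\qquad\frac{|T_t|}{|K|}\le e^{\nu t}\rho_\nu(K).
\end{equation}
The function $\sqrt\Psi$ is subadditive, so a sum of $l$ elements of $T_t$ lies in $T_{l^2t}$.

(a) Take $t=h/\beta$, so that $h^2t=s_0$. The mean of $\Psi$ on $K$ is $|\supp x|>s_0$, so $T_{s_0}\ne K$. The Cauchy--Davenport theorem gives $|T_{s_0}|\ge h(|T_t|-1)$. Now apply \eqref{eq:level}, noting that $e^{-h/2}\le1/h$.

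(b) Take $t=k/1000$. If $|T_t|\le q^{k/2}$, we are done by \eqref{eq:level}. Otherwise choose $k$ coordinates on which $K$ projects bijectively. Lift the projection of $T_t$ to a set $S$ of integer vectors with entries in $(-q/2,q/2)$. Lemma \ref{lem:sumset}, with $J=\lceil\log_2q\rceil\le2\ln q$, gives at least $e^{k/4}|T_t|$ distinct sums $x+2y$.

Each sum has entries in $(-3q/2,3q/2)$ and squared norm at most $9tq^2/8$. So at most $k/200$ of its entries exceed $q/2$ in absolute value. A residue modulo $q$ therefore comes from at most
\[
\sum_{l\le k/200}\binom kl2^l\le(400e)^{k/200}\le e^{k/20}
\]
sums. Hence $|T_{9t}|\ge e^{k/5}|T_t|$, and $|T_t|/|K|\le e^{-k/5+9\nu t}\rho_\nu(K)$. With \eqref{eq:level} this proves (b).
\end{proof}

Let $\mathbf X$ be the $m\times m$ matrix whose rows are independent copies of $X_\beta$. The last lemma is the swapping argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS}.

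\begin{lemma}\label{lem:swap}
Let $\mathcal K$ be a family of subspaces with $\rho_\nu(K)\ge q^{-6}$ and $\rho_\beta(K)\le\theta\rho_\nu(K)$. Suppose that no subspace of dimension at most $k$ contains more than $\Lambda$ members of $\mathcal K$. Then
\[
\sum_{K\in\mathcal K}\P(K\subseteq\ker\mathbf X,\ \cork\mathbf X\le k)\le2^{m+1}\theta^{m/2}\Lambda.
\]
\end{lemma}

\begin{proof}
Put $l=m/2$, and take $l$ further independent rows distributed as $X_\nu$. Such a row lies in a given subspace of dimension at most $l$ with probability at most
\[
\alpha_\nu^{l}\le e^{-d/(4h^3)}\le q^{-7}\le\rho_\nu(K)/m.
\]
So with probability at least $\frac12\rho_\nu(K)^l$, the new rows are linearly independent and orthogonal to $K$. In that case they span, together with some $l$ rows of $\mathbf X$, the same space as all $m+l$ rows.

Let $\mathbf X'$ have $l$ independent rows of each kind. A union bound over the choice of the old rows gives
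\begin{multline*}
\tfrac12\rho_\nu(K)^l\,\P(K\subseteq\ker\mathbf X,\ \cork\mathbf X\le k)\\
\le\binom ml\rho_\beta(K)^l\,\P(K\subseteq\ker\mathbf X',\ \cork\mathbf X'\le k).
\end{multline*}
Summed over $K$, the probabilities on the right total at most $\Lambda$.
\end{proof}

\section{Proof of Lemma \ref{lem:local}}\label{sec:local}

\subsection*{Irregular samples}
View $z$ as an $m\times2$ matrix. For irregular $z$, Fourier inversion gives $\Phi(z)^m=e^m\,\P(\mathbf Xz=0)$, and the columns of $z$ span an exceptional vector. So the irregular samples contribute at most
\begin{equation}\label{eq:irr}
e^m\,\E\big(|\ker\mathbf X|^2\,\one[\ker\mathbf X\text{ contains an exceptional vector}]\big).
\end{equation}
Put $k_0=m/\ln q\ge12$. We split according to the corank.

Case 1: the corank is at most $k_0$, so that $|\ker\mathbf X|^2\le e^{2m}$. An exceptional $x$ has $\Psi(x)\le10\lambda m$. By Markov's inequality there are at most $(eq\,\alpha_{1/(10\lambda)})^m$ such vectors. By \eqref{eq:alpha}, the probability that the kernel contains one with $\rho_\beta(\F x)\le2/q$ is at most
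\[
\big(2e(q^{-1}+\sqrt{10\lambda})\big)^m\le e^{-5m}.
\]
For the other exceptional vectors, Lemma \ref{lem:compare}(a) gives $\rho_\beta(\F x)\le(8/h)\rho_\nu(\F x)$. Apply Lemma \ref{lem:swap} to the lines they span, with $\Lambda=q^{k_0}=e^m$. It bounds the corresponding probability by $2(2e\sqrt{8/h})^m\le e^{-5m}$. So this case contributes at most $2e^{-3m}$ to the expectation in \eqref{eq:irr}.

Case 2: the corank is $k>k_0$. Some $m-k$ rows determine the kernel $K$, and the other $k$ rows are orthogonal to it. So the probability of this case with $\rho_\beta(K)\le2q^{-6}$ is at most $\binom mk(2q^{-6})^k\le q^{-5k}$.

If $\rho_\beta(K)>2q^{-6}$, then Lemma \ref{lem:compare}(b) gives $\rho_\beta(K)\le4e^{-\beta k/2000}\rho_\nu(K)$. Lemma \ref{lem:swap}, with $\Lambda=1$, bounds the probability by
\[
2\cdot4^me^{-dk/4000}\le q^{2k}e^{-dk/4000}\le q^{-5k}.
\]
So this case contributes at most $\sum_{k>k_0}2q^{-3k}\le4e^{-3m}$.

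Hence \eqref{eq:irr} is at most $6e^{-2m}\le6e^{-d}$.

\subsection*{Regular samples}
Let $U(z)=U$ and $s=s(z)$, and put
\[
\Sigma(z)=\sum_{u\notin U}e^{-\beta\Psi(z^u)}\le q^{-8}.
\]
Recall that $|U||U^\perp|=q^2$. By \eqref{eq:alpha} and $\beta\le\lambda$, we have $\alpha_\beta^m\le qe^{-d}$.

If $s=0$, then $z\in(U^\perp)^m$ and
\[
\Phi(z)^m\le|U^\perp|^{-m}(1+e\Sigma(z))^m\le|U^\perp|^{-m}(1+6m\Sigma(z)).
\]
The mean of $\Sigma$ over all of $(U^\perp)^m$ is at most $q^2\alpha_\beta^m$. So these samples contribute at most $1+q^4e^{-d}$.

Now let $1\le s\le2s_0$. For $u$ uniform in $U$, exactly $s$ coordinates of $z^u$ are not identically zero, and each of them is uniform in $\F$. By H\"older's inequality, the mean of $e^{-\beta\Psi(z^u)}$ is at most $\alpha_{\beta s}$. Therefore
\[
\Phi(z)^m\le q^{16s}|U^\perp|^{-m}(\alpha_{\beta s}+eq^{-8})^m\le2q^{16s}|U^\perp|^{-m}\alpha_{\beta s}^m .
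\]
There are at most $(mq^2)^s|U^\perp|^m$ samples with this value of $s$, so they contribute at most $2q^{19s}\alpha_{\beta s}^m$.

The quantity $q^{19s}\alpha_{\beta s}^m$ is log-convex in $s$. At $s=1$ it is at most $q^{20}e^{-d}$. At $s=2s_0$ it is at most
\[
e^{38h^3\lambda m}\alpha_{1/2}^m\le e^{-m/8}\le e^{-d}.
\]
So all $s\ge1$ together contribute at most $2mq^{20}e^{-d}\le\eta/3$. Adding the three contributions proves the lemma. \qed

\section{Open Problems and Further Directions}

Corollary \ref{cor:sharp} needs the host degree to be much larger than $\ln n$. When the two are comparable, the threshold probability is a constant, and taking absolute values in \eqref{eq:energy} loses too much. The hypercube is the natural test case; its isolated vertices disappear at $p=1/2$.

\begin{question}
For fixed $1/2<p<1$, is the random subgraph of the hypercube almost surely non-singular?
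\end{question}

Our constant $c$ in Theorem \ref{thm:exp} is small. For $w_{ij}=o(1/d)$ and $d/\ln n\to\infty$, we expect the singularity probability of $G(w,d)$ under the same width condition to be $e^{-(1+o(1))d}$. Combined with Lemma \ref{lem:trans}, a bound of this strength for arbitrary shifts $M$ would give the sharp threshold on every vertex-transitive host of degree $\omega(\ln n)$. For that full class, Theorem \ref{thm:trans} determines the threshold only up to a constant factor.

Counting modulo a prime says nothing useful about the distance to the set of singular matrices.

\begin{question}
Under the hypotheses of Theorem \ref{thm:exp}, with $M=0$, is the least singular value of $Q_G$ almost surely at least $n^{-O(1)}$?
\end{question}

\end{document}
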